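\documentclass[10pt]{article}

\usepackage[leqno]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{la}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{problem}{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\bits}{\{0,1\}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\NSPACE}{\mathsf{NSPACE}}
\newcommand{\Run}{\mathsf{Run}}
\newcommand{\Bit}{\mathsf{Bit}}
\newcommand{\Read}{\mathsf{Read}}
\newcommand{\Sat}{\mathsf{Sat}}
\newcommand{\aout}{\mathit{out}}
\newcommand{\aopen}{\mathit{open}}
\newcommand{\aclose}{\mathit{close}}

\begin{document}

\title{One-Tape Time and Planar Circuits in Unambiguous Cube-Root Space}
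\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A deterministic one-tape Turing machine that runs in time $T$ can be simulated in space $O(\sqrt T)$, by a 1968 theorem of Hopcroft and Ullman. The exponent was recently lowered to $2/5$ \cite{OpenAI}. No smaller exponent was known, even for nondeterministic simulations.

We give an \emph{unambiguous nondeterministic} simulation in space $O(T^{1/3}\log^{4/3}T)$. It follows that no deterministic one-tape machine decides the equivalence of regular expressions in time $o(n^3/\log^4 n)$, where the previous exponent was $5/2$. Any further decrease of our exponent would put simultaneous quadratic time and linear space on multitape machines into $\NSPACE(n^{1-\eps})$.

The main tool is a theorem on bit strings in which each bit can be computed from the earlier bits with little memory and polynomially many queries. The same theorem evaluates planar circuits with $s$ gates in unambiguous space $O(s^{1/3}\log^2 s)$, and simulates machines with one $d$-dimensional tape in unambiguous space $O(T^{d/(2d+1)}\log^2 T)$.
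\end{abstract}

\tableofcontents

\section{Introduction}

Let $M$ be a \emph{one-tape machine}, meaning a deterministic Turing machine with a single head on a single tape, which initially holds the input. Suppose that $M$ halts within $T=T(n)\ge n$ steps on inputs of length $n$. How much space does it take to find out whether $M$ accepts? The simulator may read the input freely and may run for as long as it likes.

This is one of the oldest cases of the time versus space problem. By the space hierarchy theorems, a simulation in space $T^\alpha$ yields a time lower bound of about $n^{1/\alpha}$ for the problems that are complete for linear space. A simulation for every $\alpha>0$ would separate $\mathsf P$ from $\mathsf{PSPACE}$. Both implications hold whether the simulator is deterministic or nondeterministic.

The exponent stood at $1/2$ for more than fifty years.

\begin{thm}[Square-root space \cite{HU68}]\label{thm:HU}
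A one-tape machine running in time $T$ can be simulated deterministically in space $O(\sqrt T)$.
\end{thm}

Williams \cite{Wil25} reached the same exponent for multitape machines, using the tree evaluation algorithm of Cook and Mertz \cite{CM24}, and asked whether one tape allows a smaller one. A recent preprint shows that it does. (We write $\wt O(\cdot)$ to omit polylogarithmic factors.)

\begin{thm}[Two-fifths-power space \cite{OpenAI}]\label{thm:25}
A one-tape machine running in time $T$ can be simulated deterministically in space $\wt O(T^{2/5})$.
\end{thm}

As noted in \cite{OpenAI}, no other choice of the parameters in that construction gives a better exponent, and the question whether $2/5$ is optimal is left open there. To our knowledge, $2/5$ was also the best exponent for nondeterministic simulations. We lower it to $1/3$ for such simulations. Our simulator is \emph{unambiguous}: exactly one of its branches produces an answer, and that answer is correct.

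\begin{thm}[Cube-root space]\label{thm:main}
A one-tape machine running in time $T$ can be simulated unambiguously in space $O(T^{1/3}\log^{4/3}T)$.
\end{thm}

We do not obtain a deterministic simulation with this exponent. For deterministic space, Theorem~\ref{thm:25} remains the best bound.

\begin{rmk}\label{rmk:barrier}
At exponent $1/3$, the one-tape problem meets the multitape problem. A multitape machine that uses time $O(n^2)$ and space $O(n)$ can be simulated by a one-tape machine in time $O(n^3)$. Exponent $1/3-\eps$ in Theorem~\ref{thm:main} would therefore put the language of every such machine in $\NSPACE(n^{1-3\eps})$. For these machines, both the trivial simulation and that of \cite{Wil25} use space at least $n$, and we know of no polynomial improvement.
\end{rmk}

\subsection{Replayable strings}

Theorem~\ref{thm:main} follows from a statement that does not mention tapes. Call a bit string $w_1\cdots w_N$ \emph{$(\ell,Q)$-replayable} if each $w_i$ can be computed in space $O(\ell)$ with at most $Q$ queries to $w_1,\dots,w_{i-1}$. (See Definition~\ref{df:replay}.)

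\begin{thm}[Main technical result]\label{thm:replay}
Let $w_1\cdots w_N$ be $(\ell,Q)$-replayable from an input of length $n$, and let $L\le\ell$ be a positive integer with $n,N,Q,\ell\le 2^L$. Then any given bit $w_i$ can be computed unambiguously in space
\[
  O\Big(\ell L+\frac{N}{\ell}\,L^2\Big).
\]
\end{thm}

To apply this to a one-tape machine, cut the tape into blocks of length $b$, placed so that the head crosses between blocks at most $T/b$ times. The list of these crossings has $N=O(T/b)$ bits. It is replayable with $\ell\approx b$, because the content of a block can be rebuilt from the earlier crossings. Theorem~\ref{thm:replay} then gives space $\wt O(b+T/b^2)$, which is $\wt O(T^{1/3})$ for $b\approx T^{1/3}$.

Here is the idea behind Theorem~\ref{thm:replay}. We split $w$ into $N/\ell$ \emph{epochs} of $\ell$ bits. Each epoch is computed by a machine with an $O(\ell)$-bit configuration, whose queries to earlier epochs are answered by recursion. Saving a configuration at every level of the recursion would cost $N$ bits. We therefore erase the configuration before each query and guess it again afterwards.

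The guesses are checked in batches. Suppose that a configuration $a$ is going to be guessed many times. We compute $a$ beforehand and save one linear measurement of a register, where the measurement depends on $a$. Each guess then adds a vector to this register. Afterwards we compute $a$ again and repeat the measurement. The two results differ by the sum of the squared distances from the guesses to $a$, so they agree only if every guess was right. The test works whatever the register held at the start, so all epochs can use the same register.

This test computes $a$ twice. If each configuration were computed from the preceding one, the recursion would be as deep as the number of queries. Instead we compute the configuration halfway through the run, check in a single batch all guesses of it made by the second half, and treat both halves recursively. This takes $O(L)$ registers in total and $O(L)$ short stack frames per epoch.

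\subsection{A near-cubic time lower bound}

Crossing-sequence arguments give quadratic lower bounds for one-tape machines \cite{Hen65}. Theorem~\ref{thm:25} gives the bound $n^{5/2-o(1)}$ for the problems below. Theorem~\ref{thm:main} raises the exponent to $3$.

\begin{cor}\label{cor:lb}
There is a context-sensitive language that no one-tape machine decides in time $o(n^3/\log^4 n)$. The same lower bound holds for the equivalence problem for regular expressions over $\bits$ with union, concatenation and star.
\end{cor}

\subsection{Higher dimensions and planar circuits}

A \emph{$d$-dimensional machine} is a deterministic Turing machine with a fixed number of read-only input heads and one work head, which moves by unit steps along the axes of a tape indexed by $\Z^d$. Loui \cite{Lou81} simulated such machines deterministically in space $\wt O(T^{d/(d+1)})$. With unambiguous nondeterminism, the exponent stays below $1/2$ in every dimension.

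\begin{thm}\label{thm:ddim}
For each fixed $d\ge1$, a $d$-dimensional machine running in time $T\ge n$ can be simulated unambiguously in space $O(T^{d/(2d+1)}\log^2T)$.
\end{thm}

Planar circuits with $s$ gates can be pebbled with $O(\sqrt s)$ pebbles \cite{LT80}, and all circuits with $s$ gates can be evaluated in space $\wt O(\sqrt s)$ \cite{Wil25,Sha25}. In the planar case we again obtain a cube root.

\begin{thm}\label{thm:planar}
The value of a planar circuit with $s$ gates of fan-in at most two can be computed unambiguously in space $O(s^{1/3}\log^2 s)$.
\end{thm}

The circuit need not be layered or monotone, its fan-out is unrestricted, and no embedding has to be supplied.

\subsection{Related work}

The closest work is \cite{OpenAI}. Choosing block boundaries with few crossings goes back to \cite{HU68,Pat72}. The replay of one block from a list of crossings, and the division of that list into about $T/b^2$ epochs, both appear in \cite{OpenAI}. That algorithm pays $\wt O(\sqrt b)$ bits of stack per epoch. Our contribution is the nondeterministic evaluation procedure of Section~\ref{sec:cascade}, which pays $O(\log^2T)$.

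The procedure uses three older ideas. Working in registers with arbitrary initial content, and restoring that content, is the principle of catalytic computation \cite{BCKLS14}; Cook and Mertz \cite{CM24} use it to share registers among the levels of a recursion. The pattern of computing, using and uncomputing a midpoint is that of Bennett's reversible simulation \cite{Ben89}. Forcing vectors to be equal by means of squared distances is due to Behrend \cite{Beh46} and was brought into communication protocols by Chandra, Furst and Lipton \cite{CFL83}. Pyne, Sheffield and Wang \cite{PSW25} study three-round equality protocols with catalytic memory, and our test is of that kind when a batch contains a single guess. The proof of Theorem~\ref{thm:planar} also uses Baker's layering of planar graphs \cite{Bak94}.

\section{Preliminaries}\label{sec:prelims}

Logarithms are binary, $[k]=\{1,\dots,k\}$, and $\sigma[i]$ is the $i$-th bit of a string $\sigma$. The $t$-fold iterate of a map $F$ is $F^t$. Constants in $O(\cdot)$ may depend on the machine or algorithm being simulated.

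\subsection{Unambiguous computation}

Our algorithms read the input from a read-only tape that does not count towards their space. They may guess bits and they may \emph{abort}. A branch that does not abort is \emph{successful}.

\begin{df}
An algorithm computes a value \emph{unambiguously in space $S$} if every branch halts and uses space at most $S$, exactly one branch is successful, and this branch outputs the value.
\end{df}

A language decided in this way belongs to $\NSPACE(S)$, and so does its complement. A deterministic algorithm that calls unambiguous subroutines is itself unambiguous.

\subsection{Replayable strings and cascades}

\begin{df}\label{df:replay}
Fix a deterministic algorithm $G$ that can read an input of length $n$ and $O(\ell)$ bits of stored parameters. A string $w_1\cdots w_N$ is \emph{$(\ell,Q)$-replayable} (by $G$) if, for every $i\in[N]$, the algorithm $G$ computes $w_i$ from $i$ in space $O(\ell)$, making at most $Q$ adaptive queries to the bits $w_1,\dots,w_{i-1}$.
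\end{df}

The running time of $G$ is not restricted. In Theorem~\ref{thm:replay}, the simulator is given the stored parameters and the numbers $N,Q,\ell$. We prove that theorem in the following normal form.

\begin{df}[Cascades]
Let $h,\ell,r\ge1$. An \emph{$(h,\ell,r)$-cascade} consists of maps
\[
  q_e:\bits^\ell\to\{0,\dots,e-1\}\times[\ell],
  \qquad
  \delta_e:\bits^\ell\times\bits\to\bits^\ell
  \qquad(e\in[h]).
\]
Its \emph{values} $y_0,\dots,y_h\in\bits^\ell$ and \emph{step maps} $F_1,\dots,F_h$ are defined by $y_0=0^\ell$ and, for $e\in[h]$,
\[
  F_e(\sigma)=\delta_e\big(\sigma,\,y_{e'}[i]\big)\ \text{ where }(e',i)=q_e(\sigma),
  \qquad
  y_e=F_e^{2^r}(0^\ell).
\]
The cascade is \emph{explicit} if a fixed deterministic algorithm computes $q_e(\sigma)$ and $\delta_e(\sigma,\beta)$ from $e,\sigma,\beta$ and the input in space $O(\ell+\log h)$.
\end{df}

Thus level $e$ is a machine with $\ell$ bits of memory that makes $2^r$ queries to the results of lower levels. The maps $q_e$ and $\delta_e$ are defined on all strings, including strings that the machine never reaches.

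\section{Evaluating a cascade}\label{sec:cascade}

Throughout this section, except in Section~\ref{sec:replayproof}, we fix an explicit $(h,\ell,r)$-cascade and let
\[
  \lambda=r+\lceil\log(h\ell)\rceil+1.
\]

\begin{thm}\label{thm:cascade}
Any given bit $y_e[i]$ can be computed unambiguously in space $O(r\ell+rh\lambda)$.
\end{thm}

We first describe the test for a batch of guesses. Let $m=\lceil\ell/\lambda\rceil$, and let $\mathcal R$ be the ring of integers modulo $2^{3\lambda}$. Cutting a string $\sigma\in\bits^\ell$ into pieces of at most $\lambda$ bits gives an injective encoding $\hat\sigma\in\{0,\dots,2^\lambda-1\}^m$. Define two vectors in $\mathcal R^{m+2}$ by
\[
  P(\sigma)=\big(\hat\sigma,\ \|\hat\sigma\|^2,\ 1\big),
  \qquad
  H(\sigma)=\big({-2\hat\sigma},\ 1,\ \|\hat\sigma\|^2\big),
\]
where $\|\cdot\|$ is the Euclidean norm.

\begin{la}[Batch test]\label{la:test}
Let $a,g_1,\dots,g_t\in\bits^\ell$ with $t\le2^r$, and let $\rho\in\mathcal R^{m+2}$. Then
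\[
  \ip{\rho+P(g_1)+\dots+P(g_t)}{H(a)}=\ip{\rho}{H(a)}
\]
holds in $\mathcal R$ if and only if $g_1=\dots=g_t=a$.
\end{la}

\begin{proof}
We have $\ip{P(g)}{H(a)}=\|\hat g-\hat a\|^2$. So the two sides differ by the residue of the nonnegative integer $\sum_{u=1}^t\|\hat g_u-\hat a\|^2$. This integer is at most $2^r\ell\cdot2^{2\lambda}<2^{3\lambda}$. Its residue is therefore zero exactly when every term is zero.
\end{proof}

\subsection{The algorithm}

The algorithm has $r$ global registers $R_1,\dots,R_r\in\mathcal R^{m+2}$, a scratch area and a stack. Strings in $\bits^\ell$ are held only in the scratch area. They are produced by \emph{reads} and consumed by \emph{actions}.

\begin{df}[Reads]
For $p\in[r]$, the operation $\Read(p)$ guesses a string $\sigma\in\bits^\ell$, adds $P(\sigma)$ to $R_p$, and yields $\sigma$. The operation $\Read(\infty)$ yields $0^\ell$ and does nothing else.
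\end{df}

\begin{df}[Actions]
There are three kinds of action. When applied to a string $\tau\in\bits^\ell$, they behave as follows.
\begin{itemize}
\item $\aout(i)$, for $i\in[\ell]$, returns $\tau[i]$.
\item $\aopen(k)$, for $k\in[r]$, returns $\ip{R_k}{H(\tau)}$.
\item $\aclose(k,z)$, for $k\in[r]$ and $z\in\mathcal R$, aborts unless $\ip{R_k}{H(\tau)}=z$. If it does not abort, it subtracts $2^kP(\tau)$ from $R_k$ and returns $0$.
\end{itemize}
The \emph{target} of $\aopen(k)$ and of $\aclose(k,z)$ is $k$. The target of $\aout(i)$ is $\infty$.
\end{df}

There is no register $R_\infty$, and assertions about it are to be ignored.

The procedure $\Run(e,j,p,\alpha)$ takes a level $e\in[h]$, a number $j\in\{0,\dots,r\}$, a \emph{source} $p\in[r]\cup\{\infty\}$ and an action $\alpha$. Its purpose is to apply $\alpha$ to $F_e^{2^j}(\sigma)$, provided that its reads from the source all yield $\sigma$. It is mutually recursive with the procedure $\Bit(e,i)$, whose purpose is to return $y_e[i]$.

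\medskip
\noindent$\Bit(e,i)$:
\begin{enumerate}[\qquad(A1)]
\item If $e=0$, return $0$. Otherwise return $\Run(e,r,\infty,\aout(i))$.
\end{enumerate}
$\Run(e,0,p,\alpha)$:
\begin{enumerate}[\qquad(B1)]
\item Let $\sigma\gets\Read(p)$ and $(e',i)\gets q_e(\sigma)$. Erase $\sigma$.
\item Let $\beta\gets\Bit(e',i)$.
\item Let $\sigma'\gets\Read(p)$. Apply $\alpha$ to $\delta_e(\sigma',\beta)$ and return what it returns.
\end{enumerate}
$\Run(e,j,p,\alpha)$ for $j\ge1$:
\begin{enumerate}[\qquad(C1)]
\item Let $z\gets\Run(e,j-1,p,\aopen(j))$.
\item Let $v\gets\Run(e,j-1,j,\alpha)$.
\item Call $\Run(e,j-1,p,\aclose(j,z))$, and then return $v$.
\end{enumerate}

Every branch halts, since each nested call to $\Run$ has a lexicographically smaller pair $(e,j)$.

\begin{df}
A call $\Run(e,j,p,\alpha)$, where $\alpha$ has target $k$, is \emph{legal} if $p>j$, $k>j$, and either $p\ne k$ or $p=k=\infty$.

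The \emph{own reads} of a call are defined recursively. For $j=0$ they are the reads in (B1) and (B3). For $j\ge1$ they are the own reads of the subcalls (C1) and (C3).
\end{df}

The call in (A1) is legal, and the subcalls (C1)--(C3) of a legal call are legal. A call with second argument $j$ has $2^{j+1}$ own reads on each successful branch. In particular (C2) has $2^j$ own reads, which explains the coefficient in $\aclose(j,z)$.

\subsection{Proof of Theorem \ref{thm:cascade}}

Wrong guesses in (C2) may corrupt $R_1,\dots,R_{j-1}$, and (C3) has to detect these guesses while using the same registers. For this reason, all statements below allow arbitrary initial contents in the registers.

Say that a level $e$ is \emph{good} if, for every $i$ and all initial contents, $\Bit(e,i)$ has exactly one successful branch, and this branch returns $y_e[i]$ and restores every register. To \emph{restore} a register means to end with the content it had at the start of the call.

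\begin{la}[Main Lemma]\label{la:main}
Suppose that the levels $0,\dots,e-1$ are good. Consider a legal call $\Run(e,j,p,\alpha)$ with arbitrary initial contents, and let $k$ be the target of $\alpha$.
\begin{enumerate}[\quad(i)]
\item On every successful branch:
  \begin{itemize}
  \item $R_p$ increases by the sum of $P(g)$ over the strings $g$ yielded by the own reads;
  \item every $R_t$ with $t>j$ and $t\notin\{p,k\}$ is restored;
  \item the returned value and the final content of $R_k$ are those obtained by applying $\alpha$, on the initial content of $R_k$, to a string $\tau$ that we call the \emph{result} of the branch.
  \end{itemize}
\item On a successful branch whose own reads all yield $\sigma$, the result is $F_e^{2^j}(\sigma)$ and the registers $R_1,\dots,R_j$ are restored.
\item Let $\sigma\in\bits^\ell$, with $\sigma=0^\ell$ if $p=\infty$. Suppose that $\alpha$ does not abort when applied to $F_e^{2^j}(\sigma)$ on the initial content of $R_k$. Then there is exactly one successful branch whose own reads all yield $\sigma$.
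\end{enumerate}
\end{la}

\begin{proof}
We use induction on $j$.

\paragraph{The case $j=0$.}
Whatever string is read in (B1), we have $e'<e$. So the call in (B2) has exactly one successful branch, which returns $y_{e'}[i]$ and restores all registers. The only lasting changes to the registers are made by the two reads and by $\alpha$, and by legality they affect different registers. This gives (i), with result $\delta_e(\sigma',\beta)$. If $\sigma'=\sigma$, the result is $F_e(\sigma)$, which gives (ii). Once the two reads are fixed, only one branch gets past (B2), and it is successful unless $\alpha$ aborts. This gives (iii).

\paragraph{The case $j\ge1$, part (i).}
Apply (i) to the three subcalls. Subcalls (C1) and (C3) have source $p$ and target $j$. Among the registers of index greater than $j$, they change only $R_p$, which increases by the vectors of their own reads. Subcall (C2) has source $j$ and target $k$. Among the registers of index greater than $j$, it changes only $R_k$, and it does so by applying $\alpha$. Hence (i) holds if we define the result of the branch to be the result of (C2).

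\paragraph{The case $j\ge1$, part (ii).}
Let $a=F_e^{2^{j-1}}(\sigma)$, and let $\rho$ be the initial content of $R_j$. The own reads of (C1) all yield $\sigma$, so its result is $a$ by (ii). It therefore returns $z=\ip{\rho}{H(a)}$ and leaves $R_j=\rho$.

Let $g_1,\dots,g_{2^j}$ be the strings yielded by the own reads of (C2). We do not yet know that they are equal, but (i) does not require this. It shows that, when (C3) begins,
\[
  R_j=\rho+P(g_1)+\dots+P(g_{2^j}).
\]
The own reads of (C3) all yield $\sigma$. By (ii) its result is $a$, no matter what (C2) has left in $R_1,\dots,R_{j-1}$. The branch is successful, so the test in $\aclose(j,z)$ passes. By Lemma~\ref{la:test},
\begin{equation}\label{eq:forced}
  g_1=\dots=g_{2^j}=a.
\end{equation}
Now (ii) applies to (C2) as well. Its result is $F_e^{2^{j-1}}(a)=F_e^{2^j}(\sigma)$, and each of the three subcalls restores $R_1,\dots,R_{j-1}$. Finally, $\aclose(j,z)$ subtracts $2^jP(a)$ from $R_j$, which brings it back to $\rho$.

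\paragraph{The case $j\ge1$, part (iii).}
By \eqref{eq:forced}, on any branch of the required kind the own reads of (C1), (C2) and (C3) yield $\sigma$, $a$ and $\sigma$, respectively. We apply (iii) to the three subcalls in turn.

The action of (C1) never aborts, so (C1) has exactly one successful branch with own reads $\sigma$. That branch restores $R_k$. By the hypothesis on $\alpha$, subcall (C2) then has exactly one successful branch with own reads $a$. After it we have $R_j=\rho+2^jP(a)$, so $\aclose(j,z)$ does not abort when applied to $a$. Hence (C3) has exactly one successful branch with own reads $\sigma$. These three branches together form the unique branch required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cascade}]
Level $0$ is good. Suppose that all levels below $e$ are good. In the call $\Run(e,r,\infty,\aout(i))$, every own read yields $0^\ell$ and the action never aborts. By Lemma~\ref{la:main}, this call has exactly one successful branch, its result is $F_e^{2^r}(0^\ell)=y_e$, and it restores $R_1,\dots,R_r$. So level $e$ is good. By induction all levels are good, and we compute $y_e[i]$ by setting the registers to zero and calling $\Bit(e,i)$.

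It remains to bound the space on an arbitrary branch. The registers occupy $r(m+2)\cdot3\lambda=O(r\ell+r\lambda)$ bits. Reads, actions and evaluations of $q_e$ and $\delta_e$ need $O(\ell+\lambda)$ bits of scratch space. Nothing in the scratch area has to survive a recursive call, so one such area suffices. A stack frame holds the arguments of a call, a program counter and some of the values $z,v,e',i,\beta$, which is $O(\lambda)$ bits. At any moment the stack has at most $r+2$ frames for each level. It therefore occupies $O(rh\lambda)$ bits.
\end{proof}

\subsection{Proof of Theorem \ref{thm:replay}}\label{sec:replayproof}

Let $w$ be $(\ell,Q)$-replayable by $G$. Split it into $h=\lceil N/\ell\rceil$ consecutive epochs of $\ell$ bits, the last of which may be shorter. For $e\in[h]$, let $G_e$ be the machine that runs $G$ on the indices of epoch $e$ in increasing order and writes the answers into an $\ell$-bit buffer. It answers queries to epoch $e$ from the buffer. Its other queries, which we call \emph{external}, go to earlier epochs, and there are at most $\ell Q$ of them.

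Since $L\le\ell$, a configuration of $G_e$, including the position of its input head, fits in $\ell'=\Theta(\ell)$ bits. Choose the encoding so that the buffer occupies the first $\ell$ bits and the initial configuration is $0^{\ell'}$. Define a cascade as follows.
\begin{itemize}
\item If $\sigma$ is a configuration waiting for bit $i$ of an epoch $e'<e$, let $q_e(\sigma)=(e',i)$. Otherwise let $q_e(\sigma)=(0,1)$.
\item To obtain $\delta_e(\sigma,\beta)$, answer the pending external query of $\sigma$ with $\beta$, if there is one. Then run $G_e$ until it halts or makes another external query, and take the configuration reached. If $\sigma$ is malformed, or if the run exceeds its space bound, makes a forbidden query or lasts more than $2^{\ell'}$ steps, let $\delta_e(\sigma,\beta)=\sigma$.
\end{itemize}
These maps are total and computable in space $O(\ell)$, and $\delta_e$ fixes halting configurations. With $r=\lceil\log(\ell Q+1)\rceil$ we obtain an explicit $(h,\ell',r)$-cascade. By induction on $e$, the value $y_e$ is the halting configuration of $G_e$ under correct answers, so it begins with epoch $e$ of $w$.

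Here $r=O(L)$ and $\lambda=O(L)$. By Theorem~\ref{thm:cascade}, any bit of $w$ is computable unambiguously in space $O(\ell L+hL^2)$. This is $O(\ell L+NL^2/\ell)$, because $h\le N/\ell+1$ and $L\le\ell$.\qed

\section{One-tape machines in space $O(T^{1/3}\log^{4/3}T)$}\label{sec:tapes}

We treat Theorems~\ref{thm:main} and~\ref{thm:ddim} together. Let $M$ be a one-tape machine (in which case $d=1$) or a $d$-dimensional machine. Fix an input of length $n\ge2$ on which $M$ halts within $T\ge n$ steps.

For $b\ge1$ and $\theta\in\{0,\dots,b-1\}$, partition the tape into cubes of side $b$, called \emph{blocks}. The cell $(x_1,\dots,x_d)$ lies in the block with index $(\lfloor(x_1-\theta)/b\rfloor,\dots,\lfloor(x_d-\theta)/b\rfloor)$. A \emph{crossing} is a step that takes the head to a different block. The crossings cut the computation into \emph{visits}.

\begin{la}\label{la:offset}
For every $b$, some $\theta$ gives at most $T/b$ crossings.
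\end{la}

\begin{proof}
A step that moves the head is a crossing for exactly one $\theta$. So the numbers of crossings for the $b$ values of $\theta$ add up to at most $T$.
\end{proof}

\begin{df}[Records]
The \emph{record} $\omega_i$ describes how the $i$-th visit ends. If it ends with a crossing, $\omega_i$ lists the direction of the move, the position of the head within the new block, the new state, and the new positions of any input heads. If $M$ halts during the $i$-th visit or an earlier one, $\omega_i$ is a \emph{final} record, which states whether $M$ accepted.
\end{df}

Each record is encoded by the same number $c$ of bits, and $c=O(\log(nb))$. For a one-tape machine we can take $c=O(1)$, since there are no input heads and the direction determines the cell at which the head enters the block.

\begin{la}\label{la:records}
For all $b$, $\theta$ and $K$, the string $\omega_1\cdots\omega_K$ is $\big(b^d+\lceil\log(nK)\rceil,\ 2cK\big)$-replayable.
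\end{la}

\begin{proof}
It suffices to compute $\omega_i$ in two passes over $\omega_1,\dots,\omega_{i-1}$. If the first pass meets a final record, then $\omega_i$ equals that record. Otherwise, adding up the directions gives the index of the block $B$ in which visit $i$ takes place.

Write the initial content of $B$ into an array of $b^d$ cells. In the second pass, go through the visits $j=1,\dots,i$, keeping track of the index of the current block. Whenever visit $j$ takes place in $B$, simulate it on the array. Its starting state and head positions are given by $\omega_{j-1}$, or by the initial configuration if $j=1$. Visits to other blocks do not change $B$, so the array is correct at the start of each simulated visit. The simulation of visit $i$ produces $\omega_i$.

The memory holds the array, a constant number of records, and a constant number of counters of $O(\log(nKb))$ bits.
\end{proof}

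\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:ddim}}

The simulator tries $t=n,2n,4n,\dots$ in turn. For each $t$ it chooses $b$ as specified below and sets $K=\lfloor t/b\rfloor+1$. For each $\theta$ it then computes $\omega_K$, one bit at a time, using Lemma~\ref{la:records} and Theorem~\ref{thm:replay}. It stops at the first final record and outputs the answer stated there.

This procedure is unambiguous, and a final record always states the correct answer. If $t\ge T$, then Lemma~\ref{la:offset} provides a $\theta$ with at most $K-1$ crossings, and for this $\theta$ the record $\omega_K$ is final. So the simulator stops at some $t<2T$.

For both choices of $b$ below, Theorem~\ref{thm:replay} applies with $L=\Theta(\log t)$, $\ell=\Theta(b^d)$ and $N=cK=O(ct/b)$. The space used for a given $t$ is therefore
\begin{equation}\label{eq:balance}
  O\Big(b^d\log t+\frac{c\,t\log^2t}{b^{d+1}}\Big).
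\end{equation}

\paragraph{One-tape machines.}
Here $d=1$ and $c=O(1)$. With $b=\Theta((t\log t)^{1/3})$, the bound \eqref{eq:balance} is $O(t^{1/3}\log^{4/3}t)$.

\paragraph{$d$-dimensional machines.}
Here $c=O(\log t)$. With $b=\Theta((t\log^2t)^{1/(2d+1)})$, the bound \eqref{eq:balance} is $O(b^d\log t)$, which is $O(t^{d/(2d+1)}\log^2t)$.\qed

\subsection{Proof of Corollary \ref{cor:lb}}

We use three classical results.
\begin{enumerate}[\quad(a)]
\item The context-sensitive languages are exactly the languages in $\NSPACE(n)$ \cite{Kur64}.
\item Some language $A\in\NSPACE(n)$ is not accepted by any nondeterministic machine in space $o(n)$. This is the nondeterministic space hierarchy theorem, in the form that follows from closure under complement \cite{Imm88,Sze88}.
\item Every language in $\NSPACE(n)$ reduces to the inequivalence problem for regular expressions over $\bits$ with union, concatenation and star, by a logspace many-one reduction with output length $O(n)$ \cite{MS72,SM73}.
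\end{enumerate}

If $n\le T=o(n^3/\log^4n)$, then $T^{1/3}\log^{4/3}T=o(n)$. So by Theorem~\ref{thm:main}, if a one-tape machine decides a language in time $o(n^3/\log^4n)$, then that language and its complement are accepted in nondeterministic space $o(n)$. By (a) and (b), the language $A$ is context-sensitive and has no such machine.

Suppose that the equivalence problem for regular expressions had such a machine. Then inequivalence would be accepted in nondeterministic space $o(n)$. Compose this algorithm with the reduction (c) from $A$, recomputing symbols of the reduction's output whenever they are needed. The composition accepts $A$ in space $o(n)$, which contradicts (b).\qed

\section{Planar circuits in space $O(s^{1/3}\log^2 s)$}\label{sec:planar}

A \emph{circuit} has gates $1,\dots,s$. Each gate computes a specified Boolean function of at most two \emph{predecessors}, which have smaller numbers.\footnote{The numbering is not a restriction. Sorting the gates of an acyclic circuit by their number of ancestors gives such a numbering in space $O(\log^2s)$.} Gates without predecessors hold constants or input bits, and gate $s$ is the output. The circuit is \emph{planar} if its underlying undirected graph $\Gamma$ is planar.

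We will choose about $s^{2/3}$ gates whose values form a replayable string. We need the following facts.
\begin{enumerate}[\quad(F1)]
\item A planar graph of radius at most $\varrho$ has tree-width at most $3\varrho+1$, and so do its subgraphs \cite{RS84}.
\item Let $W$ be a set of vertices in a graph of tree-width at most $k$. Then one can delete at most $k+1$ vertices so that each remaining component contains at most $|W|/2$ vertices of $W$ \cite{RS86}.
\item Connectivity and distances in a graph with $s$ vertices are computable in space $O(\log^2s)$ \cite{Sav70}.
\end{enumerate}

\subsection{Choosing the gates}

Fix an integer $b\ge3$. The \emph{depth} of a vertex is its distance from the smallest vertex in its component of $\Gamma$. For a residue $\theta$ modulo $b$, let $V_\theta$ be the set of vertices whose depth is congruent to $\theta$. By averaging, some $\theta$ satisfies
\[
  |V_{\theta-1}|+|V_\theta|+|V_{\theta+1}|\le3s/b.
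\]
Fix the least such $\theta$, and let $U=V_{\theta-1}\cup V_{\theta+1}$.

\begin{la}\label{la:sep}
Let $W\subseteq K\subseteq[s]\setminus V_\theta$. There is a set $Z\subseteq K$ with $|Z|\le3b$ such that each component of $\Gamma[K\setminus Z]$ contains at most $|W|/2$ vertices of $W$.
\end{la}

\begin{proof}
Let $C$ be a component of $\Gamma-V_\theta$, and let $i$ be the least depth of a vertex of $C$. All depths in $C$ are at most $i+b-2$. In the component of $\Gamma$ that contains $C$, delete the vertices of greater depth. If $i>0$, also contract the vertices of depth less than $i$, which induce a connected subgraph, to a single vertex. The resulting graph is planar, has radius at most $b-1$, and contains $C$. By (F1), $\Gamma-V_\theta$ has tree-width at most $3b-2$. Now apply (F2) to $\Gamma[K]$.
\end{proof}

\begin{df}[Pieces]
The vertex sets of the components of $\Gamma-V_\theta$ are \emph{pieces}. A piece $C$ is \emph{heavy} if $|C\cap U|>b$, and \emph{light} otherwise. For a heavy piece $C$, let $Z(C)$ be the lexicographically first set given by Lemma~\ref{la:sep} for $K=C$ and $W=C\cap U$. The components of $\Gamma[C\setminus Z(C)]$ are again pieces, called the \emph{children} of $C$. Let
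\[
  X=V_\theta\cup\bigcup_{C\text{ heavy}}Z(C).
\]
\end{df}

A child contains at most half as many vertices of $U$ as its parent, so a piece has at most $\log s$ proper ancestors. The light pieces partition $[s]\setminus X$.

\begin{la}\label{la:pieces}\
\begin{enumerate}[\quad(i)]
\item $|X|\le18s/b$.
\item The gates of a light piece $C$ have $O(b\log s)$ predecessors outside $C$, all of which lie in $X$.
\item In space $O(b\log^2s)$ one can decide whether a gate lies in $X$, and whether two gates lie in the same light piece.
\end{enumerate}
\end{la}

\begin{proof}
(i) Two pieces are disjoint unless one is an ancestor of the other. So for each $i\ge0$, the pieces $C$ with $2^ib<|C\cap U|\le2^{i+1}b$ are pairwise disjoint, and there are at most $|U|/(2^ib)$ of them. Hence there are at most $2|U|/b$ heavy pieces, and $|X|\le|V_\theta|+6|U|\le18s/b$.

(ii) Let $C_1,\dots,C_k$ be the proper ancestors of $C$. Then $C$ is a component of
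\begin{equation}\label{eq:component}
  \Gamma-\big(V_\theta\cup Z(C_1)\cup\dots\cup Z(C_k)\big),
\end{equation}
so every predecessor outside $C$ lies in one of the deleted sets. The sets $Z(C_i)$ contain at most $3b\log s$ gates in total. The depths of adjacent vertices differ by at most one, so a gate of $C$ with a predecessor in $V_\theta$ belongs to $U$. There are at most $b$ such gates, and each has at most two predecessors.

(iii) By (F3), we can find $\theta$ and test membership in $V_\theta$ and $U$ in space $O(\log^2s)$. Given a gate $v\notin V_\theta$, follow the chain of pieces that contain $v$, storing the set $Z(C_i)$ for each piece passed. The current piece is the component of $v$ in the graph \eqref{eq:component}, so (F3) gives a membership test for it. If it is heavy, find its set $Z$ by trying all sets of at most $3b$ gates. Stop when $v$ lies in this set or the current piece is light. At most $\log s$ sets of $O(b\log s)$ bits each are stored.
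\end{proof}

\subsection{Proof of Theorem \ref{thm:planar}}

A light piece may contain many gates. Lemma~\ref{la:sep} nevertheless allows us to evaluate it in small space, by a standard recursion on separators.

\begin{la}\label{la:local}
The value of a gate $v\notin X$ can be computed deterministically in space $O(b\log^2s)$, with $O(b\log s)$ queries to the values of gates $x\in X$ with $x<v$.
\end{la}

\begin{proof}
Let $C$ be the light piece containing $v$, and let $D=\{u\in C:u\le v\}$. A predecessor of a gate of $D$ that is not itself in $D$ is smaller than $v$ and lies outside $C$. By Lemma~\ref{la:pieces}, there are $O(b\log s)$ such gates, they lie in $X$, and we can list them. Query their values and store them as a partial assignment $\gamma_0$. No further queries are made.

Let $K\subseteq D$, and let $\gamma$ be a partial assignment whose domain includes all predecessors of gates of $K$ that lie outside $K$. Let $\Sat(K,\gamma)$ be the statement that $\gamma$ can be extended to $K$ so that every gate of $K$ is \emph{satisfied}, that is, receives the value determined by its predecessors. Exactly one extension of $\gamma_0$ to $D$ satisfies all gates of $D$, namely the true one. So $v$ has value $1$ if and only if $\Sat(D,\gamma_0\cup\{v\mapsto1\})$ holds.

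We decide $\Sat(K,\gamma)$ recursively. It holds if $K$ is empty. Otherwise, find a set $Z$ as in Lemma~\ref{la:sep}, with $W=K$, by exhaustive search. Try every extension $\gamma'$ of $\gamma$ to the gates of $Z$ and their predecessors. Accept if some $\gamma'$ satisfies the gates of $Z$ and $\Sat(K',\gamma')$ holds for every component $K'$ of $\Gamma[K\setminus Z]$.

This is correct for two reasons. Whether a gate of $Z$ is satisfied depends only on $\gamma'$. Moreover, every predecessor of a gate of $K'$ lies in $K'$, in $Z$ or outside $K$, so the extensions to different components can be chosen independently.

The recursion has depth $O(\log s)$. Each level stores $Z$, the at most $9b$ newly assigned gates with their values, and one vertex that identifies $K'$. This is $O(b\log s)$ bits per level. Membership in the current set $K$ is tested from these data by (F3) and Lemma~\ref{la:pieces}(iii).
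\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:planar}]
Let $x_1<\dots<x_{N-1}$ be the gates of $X$, let $x_N=s$, and let $w_i$ be the value of $x_i$. By Lemma~\ref{la:pieces}(iii), we can compute $N$ and convert between $i$ and $x_i$ in space $O(b\log^2s)$.

To compute $w_i$, it suffices to know the values of the at most two predecessors of $x_i$. A predecessor in $X$ is queried directly, and any other predecessor is evaluated by Lemma~\ref{la:local}. All queries concern gates of $X$ that are smaller than $x_i$. Hence $w_1\cdots w_N$ is $(\ell,Q)$-replayable with $\ell=\Theta(b\log^2s)$ and $Q=O(b\log s)$.

Choose $b=\Theta(s^{1/3}/\log s)$ with $b\ge3$. Then $\ell=\Theta(s^{1/3}\log s)$, and Lemma~\ref{la:pieces}(i) gives $N=O(s^{2/3}\log s)$. By Theorem~\ref{thm:replay} with $L=\Theta(\log s)$, the output $w_N$ is computable unambiguously in space
\[
  O\Big(\ell\log s+\frac N\ell\log^2s\Big)=O(s^{1/3}\log^2s).\qedhere
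\]
\end{proof}

\section{Open problems}

The main question that we leave open is whether the nondeterminism is needed.

\begin{problem}
Can one-tape time $T$ be simulated in deterministic space $\wt O(T^{1/3})$?
\end{problem}

A deterministic version of Theorem~\ref{thm:cascade} with space $(\ell+h)\cdot\lambda^{O(1)}$ would suffice. Savitch's theorem loses too much, and enumerating the guesses would put $\ell$ bits into the stack at every level.

\begin{problem}
Is there an $\eps>0$ such that every language decided by a multitape machine in simultaneous time $O(n^2)$ and space $O(n)$ belongs to $\NSPACE(n^{1-\eps})$?
\end{problem}

By Remark~\ref{rmk:barrier}, a positive answer is necessary for any smaller exponent in Theorem~\ref{thm:main}.

\begin{problem}
Can the logarithmic factor be removed from Theorem~\ref{thm:main}? In particular, is every language decided by a one-tape machine in time $O(n^3)$ context-sensitive?
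\end{problem}

\end{document}
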